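\documentclass[reqno]{amsart}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,booktabs,ytableau}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\rowDiv}{\mathtt{rowDiv}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\schur}{\mathrm{s}}
\newcommand{\mono}{\mathrm{m}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\xvec}{\mathbf{x}}
\newcommand{\YSSYT}{\mathrm{YSSYT}}

\title{Partition division, $k$-Yamanouchi tableaux and the reflection principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandersson and Dai showed that the Schur coefficients of $\rowDiv_k(\schur_{\lambda/\mu})$ count $k$-Yamanouchi tableaux. We derive their theorem from the Jacobi--Trudi identity by one sign-reversing involution, which exchanges the tails of two adjacent rows or columns of an integer matrix. When the matrix is scanned diagonal by diagonal, this exchange produces column strictness and the $k$-ballot condition together. The proof uses no operation on tableaux. It does not assume the Littlewood--Richardson rule, which comes out as the case $k=1$.
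\medskip

\noindent\textbf{Keywords:} Partition division; $k$-Yamanouchi tableaux; Littlewood--Richardson rule; reflection principle.
\medskip

\noindent\textbf{AMS Classification 2020:} 05E05; 05A19.
\end{abstract}

\maketitle

\section{Introduction}

The partition division map $\rowDiv_k$ keeps the monomials of a symmetric function whose exponents are all multiples of $k$, and divides those exponents by $k$. It first appeared, under the name $T_k$, in Stanley's work on flag-symmetric posets. Stanley showed that its adjoint takes Schur functions to skew Schur functions, and deduced that it preserves Schur positivity \cite[Theorem~2.4]{Sta96}. For prime $k$ it describes the Frobenius contraction of modules, whose multiplicities Gros and Kaneda counted with Littelmann paths \cite[Corollary~3.3]{GK18}.

Alexandersson and Dai \cite[Theorem~3]{AD26} proved that the coefficient of $\schur_\nu$ in $\rowDiv_k(\schur_{\lambda/\mu})$ is the number of $k$-Yamanouchi tableaux of shape $\lambda/\mu$ and content $k\nu$. Their argument combines the formula for the adjoint, the Littlewood--Richardson rule, a bijection with companion tableaux, jeu de taquin, and the invariance of the $k$-ballot condition under Knuth relations. Our purpose is to give a simpler proof of this theorem.

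A shorter route can already be assembled from the literature, by following Stanley's formula with Zelevinsky's extension of the Littlewood--Richardson rule \cite{Zel81}. The difficulty then lies in that rule. Short proofs of the classical rule by cancellation are due to Gasharov \cite{Gas98} and to Remmel and Shimozono \cite{RS98}, and Stembridge's proof \cite{Ste02} covers the extension. All three cancel among semistandard tableaux. They therefore need an operation that changes the content and preserves semistandardness, either a Bender--Knuth involution \cite{BK72} or a crystal operator. Stembridge's condition is stated column by column, so it must also be translated to the row reading word.

The closest work to ours is van Leeuwen's \cite{vL06a,vL06b}. He writes the scalar product of two skew Schur functions as a signed count of integer matrices, and expresses the tableau condition and the ballot condition as inequalities between partial sums. We take both ideas from him. He then reduces the count in two successive cancellations, where the second must be designed to preserve the outcome of the first.

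We show that one cancellation is enough, and that it can be the plain exchange of tails of Lindstr\"om \cite{Lin73} and Gessel and Viennot \cite{GV85}. The new ingredient, which we have not found in the literature, is the order in which the matrix is scanned. Rows and columns drive two families of walkers, and all cells of a diagonal act simultaneously. When two walkers first meet, the unscanned parts of their rows or columns line up exactly, so they can be exchanged. Nothing has to be kept semistandard, and tableaux appear only when we read off the surviving matrices. The parameter $k$ is simply the initial distance between neighbours in one family.

Section~\ref{sec:prelim} fixes the notation and lists the facts we use. Section~\ref{sec:expansion} contains the signed count (Lemma~\ref{lem:signed}), the involution (Lemma~\ref{lem:cancel}), the description of the survivors (Lemma~\ref{lem:survivors}) and the resulting expansion (Theorem~\ref{thm:main}). In Section~\ref{sec:applications}, we obtain Zelevinsky's rule by moving the starting points.

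\section{Preliminaries}\label{sec:prelim}

Diagrams are drawn in English notation, and partitions are padded with zeros when needed. A filling of a skew shape is \emph{semistandard} if its rows increase weakly and its columns increase strictly. Its \emph{reverse reading word} lists the rows from top to bottom, each from right to left.

For $\alpha\in\mathbb Z^p$, put $\hh_\alpha=\hh_{\alpha_1}\dotsm\hh_{\alpha_p}$, where $\hh_r$ is the complete homogeneous symmetric function and $\hh_r=0$ for $r<0$. Expanding the product shows that the coefficient $[\xvec^\beta]\hh_\alpha$ counts the nonnegative integer matrices with row sums $\alpha$ and column sums $\beta$. The Hall inner product satisfies $\langle f,\hh_\beta\rangle=[\xvec^\beta]f$, and the Schur functions are orthonormal for it. Beyond this, we use only the Jacobi--Trudi identity \cite[Theorem~7.16.1]{Sta99}: for $\mu\subseteq\lambda$ and $p\ge\ell(\lambda)$,
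\begin{equation}\label{eq:JT}
 \schur_{\lambda/\mu}=\det\bigl(\hh_{\lambda_r-r-\mu_s+s}\bigr)_{r,s=1}^{p}.
\end{equation}

\subsection{The division map and \texorpdfstring{$k$}{k}-Yamanouchi tableaux}

Fix $k\ge1$. The linear map $\rowDiv_k$ is given on the monomial basis by $\mono_{k\lambda}\mapsto\mono_\lambda$, and by $\mono_\lambda\mapsto0$ if some part of $\lambda$ is not a multiple of $k$. Equivalently,
\begin{equation}\label{eq:div}
 \langle\rowDiv_k(f),\hh_\beta\rangle=[\xvec^{k\beta}]f .
\end{equation}

\begin{definition}[\cite{AD26}]
A word is \emph{$k$-ballot} if, for each $i\ge1$ and each prefix, the number of letters $i+1$ exceeds the number of letters $i$ by at most $k-1$. We write $\YSSYT_k(\lambda/\mu,\beta)$ for the set of \emph{$k$-Yamanouchi tableaux} of shape $\lambda/\mu$ and content $\beta$, that is, the semistandard ones whose reverse reading word is $k$-ballot.
\end{definition}

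\section{The expansion of \texorpdfstring{$\rowDiv_k(\schur_{\lambda/\mu})$}{rowDiv of a skew Schur function}}\label{sec:expansion}

Throughout this section, $\lambda/\mu$ has size $kn$ and $\nu\vdash n$. We put $p=\ell(\lambda)$ and $q=\ell(\nu)$.

\subsection{Matrices and walkers}

Let $M$ be a nonnegative integer $p\times q$ matrix, viewed as an array with $M_{r,i}$ counters in the cell $(r,i)$. The cells with $r-i=d$ form \emph{diagonal} $d$.

\begin{definition}
Place \emph{red walkers} $1,\dots,p$ and \emph{blue walkers} $1,\dots,q$ on $\mathbb Z$. Red walker $r$ starts at $\lambda_r-r$, and blue walker $i$ starts at $-ki$. Empty the diagonals of $M$ in increasing order of $d$, one \emph{stage} for each diagonal. A stage proceeds in \emph{rounds}, and in each round one counter is taken from every nonempty cell of the diagonal. Taking a counter from $(r,i)$ moves red walker $r$ one step left and blue walker $i$ one step right.

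We say that $M$ has a \emph{meeting} if, after some round, two walkers of the same colour have the same position.
\end{definition}

In each colour, the starting positions decrease strictly with the label. A walker moves at most one step per round, so two walkers of the same colour cannot change order without meeting.

Call $M$ \emph{admissible} if there are permutations $\sigma\in\mathfrak S_p$ and $\tau\in\mathfrak S_q$ such that each red walker $r$ ends at $\mu_{\sigma(r)}-\sigma(r)$ and each blue walker $i$ ends at $k(\nu_{\tau(i)}-\tau(i))$. These permutations are unique, and we set $\sgn(M)=\sgn(\sigma)\sgn(\tau)$.

\begin{lemma}\label{lem:signed}
We have $\langle\rowDiv_k(\schur_{\lambda/\mu}),\schur_\nu\rangle=\sum_M\sgn(M)$, where $M$ runs over the admissible matrices.
\end{lemma}

\begin{proof}
Expand both $\schur_{\lambda/\mu}$ and $\schur_\nu$ by \eqref{eq:JT}, and apply \eqref{eq:div}. The scalar product becomes
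\[
 \sum_{\sigma,\tau}\sgn(\sigma)\sgn(\tau)\,[\xvec^{k\beta}]\hh_\alpha,
 \qquad
 \alpha_r=\lambda_r-r-\mu_{\sigma(r)}+\sigma(r),\quad
 \beta_i=\nu_{\tau(i)}-\tau(i)+i.
\]
The matrices with row sums $\alpha$ and column sums $k\beta$ are exactly the admissible matrices with permutations $\sigma$ and $\tau$.
\end{proof}

\subsection{Exchanging tails}

\begin{lemma}\label{lem:cancel}
There is a sign-reversing involution on the admissible matrices that have a meeting.
\end{lemma}

\begin{proof}
Stop after the first round that produces a meeting, say in stage $d$. Write $M=U+W$, where $U$ records the counters taken so far. Call a cell \emph{open} if it lies on a later diagonal, or if it lies on diagonal $d$ and gave up a counter in the last round. Then $W$ is supported on the open cells. If we replace $W$ by any nonnegative integer matrix supported on the open cells, the process is unchanged up to this moment.

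Two walkers with consecutive labels have just met. Choose such a pair, red if possible, and then with the smallest labels. In the last round the rear walker moved and the front walker did not.
\begin{itemize}
\item Suppose the pair is red, with labels $r,r+1$, and put $i=r-d$. Walker $r$ moved, so $(r,i)$ is open, while $(r+1,i+1)$ is not open or lies outside the matrix. In both rows, the open cells are thus those in columns $1,\dots,i$. Exchange rows $r$ and $r+1$ of $W$.
\item Suppose the pair is blue, with labels $i,i+1$, and put $r=i+d$. Walker $i+1$ moved, so $(r+1,i+1)$ is open, while $(r,i)$ is not open or lies outside the matrix. In both columns, the open cells are thus those in rows $r+1,\dots,p$. Exchange columns $i$ and $i+1$ of $W$.
\end{itemize}
The resulting matrix $W'$ is supported on the open cells. Hence $M'=U+W'$ stops at the same moment, with the same $U$ and the same pair, and $M\mapsto M'$ is an involution. The two chosen walkers trade their end positions. All other end positions stay the same, since exchanging rows preserves column sums and exchanging columns preserves row sums. So $M'$ is admissible and $\sgn(M')=-\sgn(M)$.
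\end{proof}

\subsection{Schur expansions}

\begin{lemma}\label{lem:survivors}
The admissible matrices without a meeting have sign $+1$ and are in bijection with $\YSSYT_k(\lambda/\mu,k\nu)$.
\end{lemma}

\begin{proof}
Without a meeting the walkers keep their order, so $\sigma$ and $\tau$ are identities. The matrices with these permutations are those with row sums $\lambda_r-\mu_r$ and column sums $k\nu_i$. They correspond to the fillings $T$ of $\lambda/\mu$ with weakly increasing rows and content $k\nu$, where $M_{r,i}$ is the number of letters $i$ in row $r$. It remains to decide which of them have no meeting.

During a stage, two walkers of the same colour move together until one of them stops, so the difference of their positions is monotone. Hence there is no meeting if and only if consecutive walkers are in strictly decreasing order at the end of every stage.

At the end of stage $r-i$, red walkers $r$ and $r+1$ are at $\mu_r-r+\sum_{j<i}M_{r,j}$ and $\mu_{r+1}-r-1+\sum_{j\le i}M_{r+1,j}$. So the red walkers never meet if and only if
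\begin{equation}\label{eq:red}
 \mu_{r+1}+\sum_{j\le i}M_{r+1,j}\le\mu_r+\sum_{j<i}M_{r,j}
 \qquad(1\le r<p,\ i\in\mathbb Z).
\end{equation}
This says that each entry at most $i$ in row $r+1$ of $T$ lies directly below a cell of $\mu$ or an entry less than $i$. In other words, the columns of $T$ increase strictly.

At the end of stage $r-i$, blue walkers $i$ and $i+1$ are at $-ki+\sum_{s\le r}M_{s,i}$ and $-k(i+1)+\sum_{s\le r+1}M_{s,i+1}$. So the blue walkers never meet if and only if
\begin{equation}\label{eq:blue}
 \sum_{s\le r+1}M_{s,i+1}-\sum_{s\le r}M_{s,i}\le k-1
 \qquad(1\le i<q,\ r\in\mathbb Z).
\end{equation}
In the reverse reading word, the letters $i+1$ of a row precede its letters $i$. The left side of \eqref{eq:blue} is therefore the largest excess of letters $i+1$ over letters $i$ reached while row $r+1$ is read. Thus \eqref{eq:blue} is the $k$-ballot condition.
\end{proof}

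\begin{theorem}[{Alexandersson and Dai \cite[Theorem~3]{AD26}}]\label{thm:main}
For every $k\ge1$ and every skew shape $\lambda/\mu$ of size $kn$,
\[
 \rowDiv_k(\schur_{\lambda/\mu})=\sum_{\nu\vdash n}\bigl|\YSSYT_k(\lambda/\mu,k\nu)\bigr|\,\schur_\nu .
\]
\end{theorem}

\begin{proof}
The coefficient of $\schur_\nu$ is the signed count in Lemma~\ref{lem:signed}. The matrices with a meeting cancel by Lemma~\ref{lem:cancel}, and the others are counted by Lemma~\ref{lem:survivors}.
\end{proof}

\begin{example}
Take $k=2$, $\lambda=(6,4,2)$, $\mu=\emptyset$ and $\nu=(2,2,2)$. For the matrix $M$ below, the process begins as follows.
\begin{center}
\begin{tabular}{cccc}
\toprule
Stage & Counters taken from & Red positions & Blue positions\\
\midrule
start & & $(5,2,-1)$ & $(-2,-4,-6)$\\
$-2$ & $(1,3)$ & $(4,2,-1)$ & $(-2,-4,-5)$\\
$-1$ & $(1,2),\ (2,3)$ & $(3,1,-1)$ & $(-2,-3,-4)$\\
$-1$ & $(2,3)$ & $(3,0,-1)$ & $(-2,-3,-3)$\\
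\bottomrule
\end{tabular}
\end{center}
Blue walkers $2$ and $3$ have met, so we exchange the last two columns of $W$:
\[
 M=\begin{pmatrix}4&1&1\\0&2&2\\0&1&1\end{pmatrix}
 =\begin{pmatrix}0&1&1\\0&0&2\\0&0&0\end{pmatrix}
 +\begin{pmatrix}4&0&0\\0&2&0\\0&1&1\end{pmatrix}
 \quad\longmapsto\quad
 M'=\begin{pmatrix}4&1&1\\0&0&4\\0&1&1\end{pmatrix}.
\]
The blue walkers end at $(2,0,-2)$ for $M$ and at $(2,-2,0)$ for $M'$, so the two signs are opposite. The only surviving matrix and its tableau are
\[
 \begin{pmatrix}4&1&1\\0&3&1\\0&0&2\end{pmatrix}
 \qquad\text{and}\qquad
 \ytableausetup{boxsize=1.1em,aligntableaux=center}
 \ytableaushort{111123,2223,33}\,.
\]
Hence $\schur_{222}$ has coefficient $1$ in $\rowDiv_2(\schur_{642})$.
\end{example}

\begin{remark}
Both \eqref{eq:red} and \eqref{eq:blue} compare $M_{r,i}$ with $M_{r+1,i+1}$, in opposite directions. If the cells were emptied one at a time, the red walkers would need $(r+1,i+1)$ to go first, and the blue walkers would need $(r,i)$ to go first. This is why the cells of a diagonal are emptied together.
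\end{remark}

\section{Applications}\label{sec:applications}

For $k=1$, Theorem~\ref{thm:main} is the Littlewood--Richardson rule. Since the involution does not depend on the spacing of the walkers, it also proves the skew version of that rule.

\begin{corollary}[Zelevinsky \cite{Zel81}]
Let $\lambda/\mu$ and $\eta/\theta$ be skew shapes of the same size. Then $\langle\schur_{\lambda/\mu},\schur_{\eta/\theta}\rangle$ counts the semistandard tableaux of shape $\lambda/\mu$ and content $\eta-\theta$ such that $\theta$ plus the content of any prefix of the reverse reading word is a partition.
\end{corollary}

\begin{proof}
Take $q=\ell(\eta)$. Start blue walker $i$ at $\theta_i-i$, and require it to end at $\eta_{\tau(i)}-\tau(i)$. Expanding both skew Schur functions by \eqref{eq:JT} gives the signed count as in Lemma~\ref{lem:signed}. The proof of Lemma~\ref{lem:cancel} is unchanged. In Lemma~\ref{lem:survivors}, the column sums become $\eta_i-\theta_i$, and the bound $k-1$ in \eqref{eq:blue} becomes $\theta_i-\theta_{i+1}$.
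\end{proof}

\begin{remark}
If we ignore the blue walkers and fix the column sums $\beta$, the proofs of Lemmas~\ref{lem:cancel} and~\ref{lem:survivors} show that the coefficient of $\xvec^\beta$ in the determinant \eqref{eq:JT} counts semistandard tableaux of shape $\lambda/\mu$ and content $\beta$. This is the usual lattice path proof of \eqref{eq:JT}. So the identity that we quoted is itself the one-colour case of the argument.
\end{remark}

\end{document}
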